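\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eq}{\mathbf{e}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\title{On Markov processes in stationary environments conditioned to avoid zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider an irreducible recurrent Markov chain in a stationary, or more generally unimodular, random environment, with no assumption of reversibility, ellipticity or moments. We prove that the normalized invariant functions of the chain killed at the origin form either a point or a segment. In the first case the potential kernel exists, and the process conditioned to avoid a finite set up to a deterministic time converges, in almost every environment. In the second case the chain is one-dimensional in a precise sense, and the same conclusions hold under a finite variance condition. We deduce that harmonic measure from infinity exists for every irreducible recurrent walk in an i.i.d.\ environment on $\ZZ^d$, $d\ge2$, and we extend Pant\'i's construction from L\'evy processes to a class of processes on the line with random coefficients. Two examples show the limits of these results.
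\end{abstract}

\section{Introduction}

This work is concerned with conditioning a recurrent Markov process to avoid a point when the process is homogeneous in space only in law. For a L\'evy process satisfying some integrability conditions, Pant\'i \cite{Panti}, following Yano \cite{Yano}, showed that $h(x)=\lim_{q\to0}[u_q(0)-u_q(-x)]$ exists, where $u_q$ is the resolvent density. He proved that $h$ is invariant for the process killed at zero, and that the $h$-transform is the limit of the process conditioned to avoid zero up to a large exponential time. The conditions were relaxed by Takeda and Yano \cite{TY}. For recurrent random walks on $\ZZ$ and $\ZZ^2$ the picture is classical \cite{Spitzer}. The normalized invariant function is unique, except for walks on $\ZZ$ with finite variance, which have two extremal ones. Conditioning at deterministic times converges by the ratio theorem of Kesten and Spitzer \cite{KS}. See \cite{Kesten,PS} for other groups.

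All these results use translation invariance. A general recurrent chain may have any number of extremal invariant functions, as recurrent trees with many ends show, and the limits above need not exist. In random environments, the general results known to us concern reversible chains. Boivin and Rau \cite{BR} and Andres, Deuschel and Slowik \cite{ADS} treat planar percolation clusters and conductance models. For simple random walk on a recurrent unimodular graph, Berestycki and van Engelenburg \cite{BvE} proved that the potential kernel is unique if and only if the uniform spanning tree has one end, and van Engelenburg and Hutchcroft \cite{vEH} proved that this happens if and only if the graph has one end. See also the survey \cite{NP}. The spanning tree method uses that the law of the tree does not depend on its root, and this fails without reversibility.

We prove that the alternative ``one or two'' holds for every recurrent chain in a stationary environment. The idea is to observe the chain on a sparse random set. Each extremal invariant function contributes asymptotically one unit to a certain sum of commute distances, and an inequality of Foster's type bounds the mean of this sum by two. The same inequality gives the domination needed to pass to the limit in the conditioning.

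Section 2 contains the notation and the main results. Section 3 has two parts, one on the commute distance and one on the approximation of invariant functions. The main results are proved in Section 4. Section 5 gives two examples of behaviour that does not occur for random walks on $\ZZ^d$.

\section{Preliminaries and main results}
\subsection{Notation}

Let $(G,o)$ be an infinite unimodular random rooted network \cite{AL}, with vertex set $V$ and law $\bP$. Thus $G$ is a connected, locally finite marked graph, and the mass-transport principle
\begin{equation}\label{mtp}
\bE\sum_{x\in V}F(G,o,x)=\bE\sum_{x\in V}F(G,x,o)
\end{equation}
holds for every \emph{equivariant} (measurable and isomorphism invariant) function $F\ge0$. The main example is a stationary environment on $\ZZ^d$, with $o=0$. We use three standard facts from \cite{AL}. A property that holds a.s.\ at $o$ holds a.s.\ at every vertex. An equivariant set of vertices is a.s.\ empty or infinite. Unimodularity is preserved by adding i.i.d.\ marks, and by conditioning on an event that does not depend on the root. We write $x\to\infty$ when $x$ leaves every finite set.

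{\bf Except in Theorem \ref{line}, we assume that}
\begin{enumerate}
\item[\textbf{H.1}] $p(x,y)$ is an equivariant Markov kernel on $V$.
\item[\textbf{H.2}] Almost surely, $p$ is irreducible and recurrent.
\end{enumerate}
The jumps need not follow the edges of $G$.

For a fixed environment, let $(S_k)$ be the chain with kernel $p$, started at $x$ under $\PP_x$. Set $\tau_A=\inf\{k\ge0:S_k\in A\}$ and $\tau_A^+=\inf\{k\ge1:S_k\in A\}$. Let $X_t=S_{\Pi_t}$, where $\Pi$ is an independent Poisson process of rate one. Since $p(x,x)>0$ is allowed, this covers all processes with bounded jump rates. We denote by $(\mathcal F_t)$ the filtration of $X$, by $T_A$ its hitting times, and by $\eq$ an independent exponential time with parameter $q$.

Let $m$ be the invariant measure of $p$, which is unique up to a constant. We say that $m$ is \emph{stationary} if it can be chosen equivariant, and we then choose it so. This is not assumed in general. Put
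\[
c(x,y)=m(x)p(x,y),\qquad \Delta\varphi(x)=\sum_yc(x,y)[\varphi(y)-\varphi(x)].
\]
The dual kernel $\wh p(x,y)=c(y,x)/m(x)$ also satisfies \textbf{H.1} and \textbf{H.2}, and its objects carry a hat. The Green function
\[
g_A(x,y)=m(y)^{-1}\,\EE_x\big[\#\{k<\tau_A:S_k=y\}\big]
\]
satisfies $g_A(x,y)=\wh g_A(y,x)$. The analogue of the auxiliary function of \cite{Panti} is the commute distance
\[
h^*(x,y)=g_y(x,x)=\frac{1}{m(x)\PP_x(\tau_y<\tau_x^+)},\qquad x\neq y,
\]
with $h^*(x,x)=0$. We write $h^*(x)=h^*(o,x)$. We also set
\[
u_q(x,y)=\frac1{m(y)}\int_0^\infty e^{-qt}\PP_x(X_t=y)\,dt,\qquad h_q(x)=u_q(o,o)-u_q(x,o),
\]
so that $h_q(x)=u_q(o,o)\PP_x(T_o>\eq)$.

A \emph{potential} is a function $h:V\to[0,\infty)$ with $h(o)=0$ and $\Delta h=\one_o$. The convex set of potentials is denoted by $\cP$. From now on $A$ is a finite set containing $o$, and
\[
h_A(x)=h(x)-\EE_x[h(S_{\tau_A})],\qquad n_A=\sum_{a\in A}\sum_{y\notin A}c(a,y)\PP_y .
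\]
Up to time $T_o$, the measure $n=n_{\{o\}}$ is the excursion measure away from $o$. So the potentials are the invariant functions of the process killed at $T_o$, normalized by $n(h(X_t),t<T_o)=1$.

\subsection{Main results}

\begin{theorem}\label{main}
Almost surely, $\cP$ is a point or a closed segment. The number $N\in\{1,2\}$ of its extreme points does not depend on the root.
\end{theorem}

We denote by $\wh N$ the corresponding number for the dual chain.

\begin{definition}\label{conv}
We say that \emph{the conditioning converges to} $h\in\cP$ if the following hold for all $A$ and all $x\in V$.
\begin{enumerate}
\item[(i)] $\PP_x(T_A>t)/n_A(T_A>t)\to h_A(x)$ as $t\to\infty$.
\item[(ii)] If $h_A(x)>0$ and $s>0$, then, uniformly in $\Lambda\in\mathcal F_s$,
\[
\lim_{t\to\infty}\PP_x(\Lambda\mid T_A>t)=\frac1{h_A(x)}\EE_x[h_A(X_s);\Lambda,\,s<T_A].
\]
\item[(iii)] $\displaystyle h(x)=\lim_{q\to0}h_q(x)=\lim_{t\to\infty}\frac1{m(o)}\int_0^t[\PP_o(X_s=o)-\PP_x(X_s=o)]\,ds$.
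\end{enumerate}
\end{definition}

\begin{theorem}\label{one}
Almost surely on $\{N=1\}$, the conditioning converges to the unique potential. Almost surely on $\{\wh N=1\}$, the harmonic measure from infinity $\lim_{z\to\infty}\PP_z(S_{\tau_A}=\cdot\,)$ exists for every $A$.
\end{theorem}

The next theorem describes the other case. Its model is simple random walk on $\ZZ$, where the extreme potentials are $2x^+$ and $2x^-$.

\begin{theorem}\label{two}
Suppose that $N=2$ a.s. Let $h_+,h_-$ be the extreme potentials, and let $f=h_+-h_-$.
\begin{enumerate}
\item[(i)] Almost surely, $f$ is harmonic, unbounded above and below, and $|f(x)|\to\infty$ as $x\to\infty$. Moreover $|f(x)-f(y)|\le h^*(x,y)$ for all $x,y$.
\item[(ii)] If $m$ is stationary, the variables $R^{-1}\#\{x:h^*(x)\le R\}$, $R\ge1$, are tight.
\item[(iii)] Suppose that $(G,o)$ is ergodic, that $m$ is stationary with $\bE\, m(o)=1$, and that $\sigma^2=\bE\sum_yc(o,y)f(y)^2$ is finite. Then a.s.\ the conditioning converges to $h=(h_++h_-)/2$, and
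\[
\lim_{t\to\infty}\sqrt t\,\PP_x(T_A>t)=\frac{2\sqrt2}{\sigma\sqrt\pi}\,h_A(x).
\]
\end{enumerate}
\end{theorem}

Very weak geometric information therefore excludes the case $N=2$.

\begin{corollary}\label{crit}
We have $N=\wh N=1$ a.s.\ in each of the following cases.
\begin{enumerate}
\item[(i)] $m$ is stationary and $R^{-1}\#\{x:h^*(x)\le R\}\to\infty$ in probability.
\item[(ii)] The environment is stationary on $\ZZ^d$, $d\ge2$, the measure $m$ is stationary, and $\bE[(c(0,e)+c(e,0))^{-1/d}]<\infty$ for each unit vector $e$.
\item[(iii)] $G$ has one end, and $c(x,y)+c(y,x)$ is bounded away from zero on the edges of $G$.
\end{enumerate}
For simple random walk on a recurrent unimodular Eulerian digraph, both $N$ and $\wh N$ equal the number of ends. If its mean degree is finite, the conditioning converges a.s.
\end{corollary}

For the standard model of random walk in random environment, no stationary $m$ is known in general. The next result does not need one.

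\begin{theorem}\label{iid}
Let $V=\ZZ^d$, $d\ge2$, and suppose that the vectors $\omega_x=p(x,x+\cdot\,)$ are i.i.d. Then $\wh N=1$ a.s. In particular, harmonic measure from infinity exists, and the conditioning converges for the dual process.
\end{theorem}

Finally we return to the setting of \cite{Panti}, now with random coefficients. Let $(\theta_z)_{z\in\RR}$ be a measure preserving flow on a standard probability space $(\Omega,\bP)$. For each $\omega$, let $X$ be a conservative Hunt process on $\RR$, depending measurably on $\omega$, such that $X+z$ under $\PP_x^{\theta_z\omega}$ has law $\PP^\omega_{x+z}$. We assume that
\begin{enumerate}
\item[\textbf{H.3}] Every point is regular for itself and is hit a.s.\ from every other point. The resolvent has a finite continuous density $u_q(x,y)$, with $q\int u_q(x,y)\,dx=1$. The local times can be normalized so that $u_q(x,y)=\EE_x\int_0^\infty e^{-qt}dL^y_t$.
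\end{enumerate}
Here we set $h^*(x,y)=\EE_x[L^x_{T_y}]$, $h^*(x)=h^*(0,x)$ and $h_q(x)=u_q(0,0)-u_q(x,0)$. We denote by $n$ the excursion measure associated with $L^0$, and by $\zeta$ the lifetime.

\begin{theorem}\label{line}
Assume {\bf H.3}, and that $R^{-1}\mathrm{Leb}\{x:h^*(x)\le R\}\to\infty$ in probability, as is the case if $h^*(x)=o(|x|)$. Then, a.s., $h=\lim_{q\to0}h_q$ exists and is continuous on $\RR$, and
\[
\EE_x[h(X_t);t<T_0]=h(x),\qquad n(h(X_t),t<\zeta)=1,\qquad t>0,\ x\in\RR.
\]
If $h(x)>0$ and $\Lambda\in\mathcal F_t$, then $\PP_x(\Lambda,t<\eq\mid T_0>\eq)\to\EE_x[h(X_t);\Lambda,t<T_0]/h(x)$ as $q\to0$.
\end{theorem}

\begin{remarks}
(i) For simple random walk on undirected graphs, Theorem \ref{main} and the identification of $N$ with the number of ends follow from \cite{BvE,vEH}. That two potentials force linear growth is the strategy of \cite{vEH}. Our proofs do not use spanning trees.

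(ii) The variance condition in Theorem \ref{two} (iii) cannot be omitted, and $N$ may differ from $\wh N$. See Section 5.

(iii) We do not know whether $N=1$ always holds in the setting of Theorem \ref{iid}.
\end{remarks}

\section{Preliminary results}
\subsection{Some properties of $h^*$}

Lemma \ref{basic} below, and the change of root in Lemma \ref{ext}, are familiar in the reversible case \cite{NP,vEH}. We include their short proofs.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] For $z\notin A$, $\Delta g_A(\cdot,z)=\wh\PP_z(S_{\tau_A}=\cdot\,)-\one_z$. In particular $\Delta g_o(\cdot,z)=\one_o-\one_z$.
\item[(ii)] If $\varphi\ge0$, $\varphi(o)=0$ and $\Delta\varphi\le s\one_o$, then $\varphi\le sh^*$.
\item[(iii)] $h^*(\cdot,\cdot)$ is a metric, and it is the same for the dual chain. For $x\ne y$ we have $c(x,y)h^*(x,y)\le1\le m(x)h^*(x,y)$. Also $h^*(x)\to\infty$ as $x\to\infty$.
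\end{enumerate}
\end{lemma}
\begin{proof}
By duality, $\Delta g_A(\cdot,z)(x)=\sum_y\wh g_A(z,y)m(y)\wh p(y,x)-\wh g_A(z,x)m(x)$, which gives (i). For (ii), optional stopping gives
\[
s\ge m(o)\EE_o\varphi(S_1)\ge m(o)\PP_o(\tau_x<\tau_o^+)\varphi(x)=\varphi(x)/h^*(x).
\]
The mean number of visits to $y$ during an excursion from $x$ is $m(y)/m(x)$. It also equals $\PP_x(\tau_y<\tau_x^+)m(y)g_x(y,y)$, so $h^*$ is symmetric. Splitting the visits to $y$ at time $\tau_x$ gives $g_o(y,y)\le g_x(y,y)+g_o(x,y)$, and $g_o(x,y)\le h^*(x)$ by (i) and (ii). This is the triangle inequality. An excursion visits finitely many points, so $\PP_o(\tau_x<\tau_o^+)\to0$ as $x\to\infty$. The other claims follow from the definition.
\end{proof}

The next inequality is our main tool. For a finite network it corresponds to Foster's theorem \cite{Foster}, which Tetali \cite{Tetali} extended to finite non-reversible chains. The comparison with the symmetrised chain used in the proof is well known; see \cite{GL}.

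\begin{lemma}\label{foster}
For every equivariant set $W\subset V$,
\[
\bE\big[m(o)\,\EE_o[h^*(S_{\tau_W^+})];\,o\in W\big]\le2\,\bP(o\in W).
\]
\end{lemma}
\begin{proof}
Let $K(x,y)=\PP_x(S_{\tau_W^+}=y)$ for $x,y\in W$. This kernel has invariant measure $m|_W$, and its commute distance is the restriction of $h^*$. It is a contraction of $\ell^2(W,m)$. Let $\wt K=(K+\wh K)/2$ and $\wt c(x,y)=m(x)\wt K(x,y)=\wt c(y,x)$. For $0<s<1$ put
\[
\gamma(x,y)=\sum_{k\ge0}\frac{s^kK^k(x,y)}{m(y)},\qquad D(x,y)=\gamma(x,x)-\gamma(y,x)+\gamma(y,y)-\gamma(x,y),
\]
and define $\wt\gamma$ and $\wt D$ from $\wt K$ in the same way.

Fix $x\ne y$. Let $v=\one_x/m(x)-\one_y/m(y)$ and $w=(I-sK)^{-1}v$. Then $D(x,y)=\langle v,w\rangle=\langle(I-s\wt K)w,w\rangle$. The Cauchy--Schwarz inequality gives
\[
D(x,y)^2\le\langle v,(I-s\wt K)^{-1}v\rangle\,\langle(I-s\wt K)w,w\rangle=\wt D(x,y)D(x,y),
\]
so $D\le\wt D$. Next let $\alpha=\gamma(x,y)/\gamma(y,y)$ and $\beta=\gamma(y,x)/\gamma(x,x)$. These are generating functions of hitting times, so they lie in $[0,1]$, and
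\[
D(x,y)=\gamma(x,x)(1-\beta)+\gamma(y,y)(1-\alpha)\ge\min\{\gamma(x,x),\gamma(y,y)\}(1-\alpha\beta).
\]
Now $m(x)\gamma(x,x)(1-\alpha\beta)$ is the mean discounted number of visits to $x$ before hitting $y$, starting from $x$. Hence $\gamma(x,x)(1-\alpha\beta)\to h^*(x,y)$ as $s\to1$, and the same holds with $x$ and $y$ exchanged. Therefore $\liminf_{s\to1}\wt D(x,y)\ge h^*(x,y)$.

Let $F(x,y)=\wt c(x,y)[\wt\gamma(x,x)-\wt\gamma(y,x)]\ge0$ for $x,y\in W$, and $F=0$ elsewhere. It does not depend on the normalization of $m$, so it is equivariant. From $\wt\gamma(x,x)=1/m(x)+s\sum_y\wt K(x,y)\wt\gamma(y,x)$ we get $\sum_yF(x,y)\le1$. Since $\wt c(x,y)\wt D(x,y)=F(x,y)+F(y,x)$, the identity \eqref{mtp} and Fatou's lemma yield
\[
\bE\Big[\sum_{y\in W}\wt c(o,y)h^*(o,y);\,o\in W\Big]\le2\,\bP(o\in W).
\]
By \eqref{mtp} and the symmetry of $h^*$, the left side is unchanged if $\wt c(o,y)$ is replaced by $m(o)K(o,y)$.
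\end{proof}

Taking $W=V$ and using the triangle inequality, we find that a.s.
\begin{equation}\label{dom}
\sum_yp(x,y)h^*(y)<\infty\qquad\text{for all }x\in V.
\end{equation}
From now on we work with environments in which \eqref{dom} holds for $p$ and for $\wh p$.

\subsection{Potentials and their approximation}

\begin{lemma}\label{limit}
\begin{enumerate}
\item[(i)] Let $\varphi_j\ge0$ vanish on $A$ and satisfy $\Delta\varphi_j\le0$ off $A$. Put $s_j=\sum_{a\in A}\Delta\varphi_j(a)$, assumed finite. Then $\varphi_j\le s_jh^*$. If moreover $s_j\to1$ and $\Delta\varphi_j\to0$ pointwise off $A$, then every subsequence has a further subsequence along which $\varphi_j\to h_A$ and $\Delta\varphi_j\to\Delta h_A$ pointwise, for some $h\in\cP$.
\item[(ii)] $\cP$ is nonempty and compact for pointwise convergence. The map $h\mapsto h_A$ is an affine bijection from $\cP$ onto the set of $\varphi\ge0$ that vanish on $A$, are harmonic off $A$, and satisfy $\sum_{a\in A}\Delta\varphi(a)=1$.
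\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi_j=\varphi_j+\sum_{a\in A}\Delta\varphi_j(a)\,g_o(\cdot,a)$, and note that the coefficients are nonnegative. Then $\Delta\psi_j=s_j\one_o+\one_{A^c}\Delta\varphi_j$, so $\varphi_j\le\psi_j\le s_jh^*$ by Lemma \ref{basic}. Pass to a subsequence along which $\psi_j\to h$ and $\varphi_j\to\varphi$. By \eqref{dom} and dominated convergence the Laplacians converge too, so $h\in\cP$. The function $h-\varphi$ is bounded, harmonic off $A$, and equal to $h$ on $A$. By recurrence it equals $\EE_\cdot[h(S_{\tau_A})]$. This proves (i).

Applying (i) to $g_o(\cdot,z_j)$ with $z_j\to\infty$ shows that $\cP\neq\emptyset$. Applying it to a sequence in $\cP$ gives compactness. For $h\in\cP$, optional stopping gives $h_A\ge0$. Also $\sum_{a\in A}\Delta(h-h_A)(a)=0$, because $m|_A$ is invariant for the chain watched on $A$. So the map takes values in the stated set, and it is onto by (i) applied to a constant sequence. It is injective because $h-h_A$ is bounded and bounded harmonic functions are constant.
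\end{proof}

The relation $h\in\cP$ is Borel and has compact sections. Hence $\cP$ is a measurable random compact set \cite[Theorem 28.8]{Kechris}, and the objects derived from it below are measurable.

For $h\in\cP$, let $Q^h$ be the law of the $h$-transform started at $o$. For an event $\Lambda$ determined by $S_1,\dots,S_k$,
\[
Q^h(\Lambda)=m(o)\EE_o[h(S_k);\Lambda,\,k<\tau_o^+].
\]
Under $Q^h$ the chain never returns to $o$, and the mean number of visits to $x\ne o$ is $m(x)h(x)<\infty$. Its range is therefore infinite. Also
\begin{equation}\label{hit}
Q^h(\tau_x<\infty)=h(x)/h^*(x),\qquad x\ne o.
\end{equation}

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(i)] For $y\in V$, the map $h\mapsto a(\cdot,y)=h-h(y)+h^*(y)-g_o(\cdot,y)$ is an affine bijection from $\cP$ onto the potentials with root $y$. Moreover $a(x,y)+a(y,x)=h^*(x,y)$.
\item[(ii)] If $h$ is extreme, $h'\in\cP$ and $h'\le Ch$ for a constant $C$, then $h'=h$.
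\item[(iii)] Let $h_1\neq h_2$ be extreme, and $w=h_1\wedge h_2$. Then $w(x)/h^*(x)\to0$ as $x\to\infty$, and
\[
\eta_k:=m(o)\EE_o[w(S_k);k<\tau_o^+]\to0\qquad\text{as }k\to\infty.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $a(\cdot,y)$ is bounded below, vanishes at $y$, and has Laplacian $\one_y$. It is nonnegative by optional stopping at $\tau_y$. As bounded harmonic functions are constant, it is the only potential with root $y$ at bounded distance from $h$. This gives the bijection. It also shows that $a(\cdot,y)=a(\cdot,x)-a(y,x)+h^*(x,y)-g_x(\cdot,y)$ for every $x$. Evaluate this at $x$.

(ii) We may take $C>1$. Then $h$ is a proper convex combination of $h'$ and $(Ch-h')/(C-1)\in\cP$.

(iii) By optional stopping,
\[
h_i\ge h_i(x)\PP_\cdot(\tau_x<\tau_o)\ge\frac{w(x)}{h^*(x)}\,g_o(\cdot,x),\qquad i=1,2.
\]
If $w(x_j)/h^*(x_j)\ge\eps$ with $x_j\to\infty$, Lemma \ref{limit} gives $h\in\cP$ with $\eps h\le h_1\wedge h_2$. This contradicts (ii).

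Next, $w$ is superharmonic off $o$. So the functions $\EE_\cdot[w(S_k);k<\tau_o]$ decrease to some $w_\infty\le w$, with $\Delta w_\infty=(\lim\eta_k)\one_o$ by dominated convergence. If $\lim\eta_k>0$, a multiple of $w_\infty$ is a potential, and this again contradicts (ii).
\end{proof}

\begin{lemma}\label{slow}
Almost surely the chain is null recurrent, and $n_A(T_A>t)=e^{-o(t)}$ for every $A$.
\end{lemma}
\begin{proof}
If $m$ were finite, the set where it is maximal would be finite, nonempty and equivariant. This is impossible.

Fix $\eps>0$. Consider the vertices $x$ from which the chain, with probability at least $1-\eps$, returns to $x$ before leaving the ball of radius $R$ around $x$ in $G$. This set is equivariant and is nonempty for large $R$, so it is then infinite. Choose $x$ in it whose ball misses $A$. Then $\PP_x(\tau_A>k)\ge(1-\eps)^k$, so $\PP_x(T_A>t)\ge e^{-\eps t}$. By irreducibility $n_A(T_x<T_A)>0$, and the claim follows.
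\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ext} (i), the number $N$ of extreme points does not depend on the root. By Lemma \ref{limit} and the Krein--Milman theorem, it is enough to exclude $N\ge3$. Suppose that this event has positive probability, and condition on it.

Let $W$ contain each vertex independently with probability $\eps$. Write $E_\eps$ for expectation over $W$ given the environment and given $o\in W$. Put $\tau=\tau_W^+$ and
\[
\Theta_\eps=E_\eps\big[m(o)\EE_o[h^*(S_\tau)]\big].
\]
Lemma \ref{foster} gives $\bE\,\Theta_\eps\le2$.

Fix the environment and three distinct extreme potentials $h_1,h_2,h_3$. The range of the chain under $Q^{h_i}$ is infinite, so it a.s.\ meets $W\setminus\{o\}$. Hence
\begin{equation}\label{unit}
E_\eps\big[m(o)\EE_o[h_i(S_\tau)]\big]=E_\eps\big[Q^{h_i}(\tau<\infty)\big]=1 .
\end{equation}
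Let $w=h_i\wedge h_j$ with $i\ne j$. On $\{\tau\le k\}$ we bound $w$ by $h_i$, and on $\{\tau>k\}$ we use that $w$ is superharmonic off $o$. This gives
\[
E_\eps\big[m(o)\EE_o[w(S_\tau)]\big]\le E_\eps\big[Q^{h_i}(\tau\le k)\big]+\eta_k\le k\eps+\eta_k .
\]
By Lemma \ref{ext} (iii), the left side tends to $0$ as $\eps\to0$. Finally, Lemma \ref{basic} (ii) gives
\[
h^*\ge\max_ih_i\ge h_1+h_2+h_3-\sum_{i<j}h_i\wedge h_j .
\]
Together with \eqref{unit}, this yields $\liminf_{\eps\to0}\Theta_\eps\ge3$ a.s. By Fatou's lemma, this contradicts $\bE\,\Theta_\eps\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $\varphi_t(x)=\PP_x(T_A>t)/n_A(T_A>t)$, so that $\sum_{a\in A}\Delta\varphi_t(a)=1$. For $x\notin A$, the backward equation gives
\[
\Delta\varphi_t(x)=m(x)\,\frac{\partial_t\PP_x(T_A>t)}{n_A(T_A>t)}\le0 .
\]
Hence $\varphi_t\le h^*$ by Lemma \ref{limit}. Differentiating the Poisson weights, we get
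\[
-\partial_t\PP_x(T_A>t)=\EE_x[1-\Pi_t/t;\,\tau_A>\Pi_t]\le\eps\,\PP_x(T_A>t)+\PP(\Pi_t<(1-\eps)t).
\]
The last term is exponentially small, so Lemma \ref{slow} shows that $\Delta\varphi_t(x)\to0$. If $N=1$, Lemma \ref{limit} now gives property (i) of Definition \ref{conv}.

We next show that (i) implies (ii) and (iii), whatever the value of $N$. The density of $\PP_x(\,\cdot\mid T_A>t)$ with respect to $\PP_x$ on $\mathcal F_s$ is
\[
\one_{\{s<T_A\}}\frac{\PP_{X_s}(T_A>t-s)}{\PP_x(T_A>t)}\ge\one_{\{s<T_A\}}\frac{\varphi_t(X_s)}{\varphi_t(x)}\longrightarrow\one_{\{s<T_A\}}\frac{h_A(X_s)}{h_A(x)} .
\]
The limit has integral one, because $h_A$ is harmonic off $A$ and vanishes on $A$. So the densities converge in $L^1$, which is (ii).

Put $\ell(s)=\PP_o(X_s=o)/m(o)$, which tends to $0$ by Lemma \ref{slow}. The last expression in (iii), before the limit is taken, equals $\int_0^t\PP_x(T_o>t-s)\ell(s)\,ds$. The last exit decomposition gives
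\[
\int_0^tn(T_o>t-s)\ell(s)\,ds=\PP_o(X_t\ne o)\to1 .
\]
So (i) implies that the former integral tends to $h(x)$. Its Abel mean $h_q(x)$ has the same limit.

Finally, the dual form of Lemma \ref{basic} (i) says that $\PP_z(S_{\tau_A}=a)=\wh\Delta\wh g_A(\cdot,z)(a)$ for $a\in A$. If $\wh N=1$, Lemma \ref{limit} shows that this tends to $\wh\Delta\wh h_A(a)$ as $z\to\infty$.
\end{proof}

\begin{proof}[Proof of (i) and (ii) in Theorem \ref{two}]
The function $f$ is harmonic and not constant, so by recurrence it is unbounded above and below. Let $a_\pm$ correspond to $h_\pm$ as in Lemma \ref{ext}. Then $f(x)-f(y)=a_+(x,y)-a_-(x,y)$ and $0\le a_\pm\le h^*$, which gives the Lipschitz bound. Note that $f$ is determined by the environment up to an affine map. If $m$ is stationary, it is determined up to its sign and an additive constant.

By Lemma \ref{ext} (iii) with root $y$, the set
\[
B(y)=\{x\neq y:\ a_+(x,y)\wedge a_-(x,y)\ge h^*(x,y)/4\}
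\]
is finite. Suppose that $x\ne y$, $x\notin B(y)$ and $y\notin B(x)$. Since $a_\pm(x,y)=h^*(x,y)-a_\pm(y,x)$, one of the numbers $a_\pm(x,y)$ is below $h^*(x,y)/4$ and the other is above $3h^*(x,y)/4$. For such pairs, therefore,
\begin{equation}\label{far}
|f(x)-f(y)|>h^*(x,y)/2\ge1/(2m(x)).
\end{equation}

Let $W_M=\{y:\#B(y)\le M\}$. By \eqref{mtp}, the number of $y\in W_M$ with $o\in B(y)$ has mean at most $M$. Since $h^*(y)\to\infty$, it follows from \eqref{far} that $\{y\in W_M:|f(y)|\le R\}$ is a.s.\ finite for all $M$ and $R$.

When $W_M\neq\emptyset$, let each vertex $x$ divide a unit mass equally among the $y\in W_M$ that minimize $|f(y)-f(x)|$. This rule is equivariant, so a.s.\ every vertex receives a finite mass. Choose $M$ with $o\in W_M$. A vertex with $|f(x)|\le R$ sends all its mass to the finite set $\{y\in W_M:|f(y)|\le2R\}$. So there are finitely many such vertices, and (i) is proved.

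For (ii), let $W_M'=\{y\in W_M:m(y)\le M\}$. Take $k$ points of $W'_M$ whose values of $f$ lie in an interval of length $1/(2M)$. By \eqref{far}, each pair satisfies $x\in B(y)$ or $y\in B(x)$. Hence $\binom k2\le kM$, that is, $k\le2M+1$. By \eqref{mtp},
\[
\bE\big[\#\{x:|f(x)|\le R\};\,o\in W'_M\big]=\bE\,\#\{y\in W_M':|f(y)|\le R\}\le(2M+1)(4MR+1).
\]
Since $|f|\le h^*$ and $\bP(o\in W_M')\to1$ as $M\to\infty$, tightness follows.
\end{proof}

\begin{proof}[Proof of (iii) in Theorem \ref{two}]
Under the law $m(o)\,d\bP$, the environment seen from $S_k$ is stationary by \eqref{mtp}, and ergodic by irreducibility. We apply the ergodic theorem to the conditional variances, and to the truncated conditional variances, of the martingale $f(S_k)$. This verifies the hypotheses of the martingale central limit theorem in almost every environment, with limiting variance $\sigma^2>0$. The ergodic theorem for Markov operators also gives $\EE_o[f(S_k)^2]=O(k)$ a.s. Hence, in almost every environment,
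\begin{equation}\label{clt}
\sqrt{2q}\,f(X_{\eq})/\sigma\ \text{ converges in law under $\PP_o$ to the density }\tfrac12e^{-|y|}
\end{equation}
as $q\to0$, with bounded second moments.

Write $u_q=u_q(o,o)$. For $F\ge0$ with $F(o)=0$, the last exit decomposition gives
\begin{equation}\label{last}
\EE_o[F(X_{\eq})]=u_q\,n(F(X_{\eq}),\eq<T_o).
\end{equation}
Take $F=|f|=h_++h_--2(h_+\wedge h_-)$. By Lemma \ref{ext} (iii), $\EE_o|f(X_{\eq})|\sim2u_q$. So \eqref{clt} gives $u_q\sim\sigma/(2\sqrt{2q})$.

Fix $\eps>0$ and put
\[
\varphi_q^\pm(x)=u_q\,\PP_x\big(T_o>\eq,\ \pm f(X_{\eq})>\eps u_q\big).
\]
Since $\pm f\le h_\pm$ and $h_\pm$ is invariant for the killed process, $\varphi_q^\pm\le h_\pm/\eps$. For $x\ne o$ the resolvent equation gives $|\Delta\varphi_q^\pm(x)|\le m(x)qu_q\to0$. By \eqref{last} and \eqref{clt},
\[
\Delta\varphi_q^\pm(o)=\PP_o(\pm f(X_{\eq})>\eps u_q)\to\tfrac12e^{-\eps/2}.
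\]
Dominated convergence and Lemma \ref{ext} (ii) now show that $\varphi_q^\pm\to\frac12e^{-\eps/2}h_\pm$. As $h_q\ge\varphi_q^++\varphi_q^-$ and $\eps$ is arbitrary, $\liminf h_q\ge h$.

On the other hand, $\Delta h_q=\one_o-q\,m\,u_q(\cdot,o)$, so every limit point $h'$ of $h_q$ is a potential by Lemma \ref{limit}. Then $h'-h$ is nonnegative, harmonic and zero at $o$, so it vanishes. Thus $h_q\to h$, and
\[
u_q\PP_x(T_A>\eq)=h_q(x)-\EE_x[e^{-qT_A}h_q(X_{T_A})]\to h_A(x).
\]
These functions are bounded by $h^*$, so \eqref{dom} also gives $u_q\,n_A(T_A>\eq)\to1$. The functions $\PP_x(T_A>t)$ and $n_A(T_A>t)$ are monotone in $t$. Karamata's Tauberian theorem and the monotone density theorem give the stated limit, and also $\sqrt t\,n_A(T_A>t)\to2\sqrt2/(\sigma\sqrt\pi)$. So property (i) of Definition \ref{conv} holds, and we have seen that it implies the others.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
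Each hypothesis is unchanged by duality, so it is enough to consider $N$. Case (i) follows from Theorem \ref{two} (ii), after conditioning on $\{N=2\}$.

In case (ii), give the edge $\{x,y\}$ the length $r=2/(c(x,y)+c(y,x))$, which is at least $h^*(x,y)$. A point $x$ with $|x|_\infty\le k$ is joined to $0$ by at most $dk$ edges. Hence
\[
\bP(h^*(x)>\eps k^d)\le dk\max_e\bE\big[1\wedge(r_e/\eps k^d)\big],
\]
where the maximum is over the edges at $0$. This tends to $0$ by dominated convergence, because $k(1\wedge(r/\eps k^d))\le(r/\eps)^{1/d}$ and $d\ge2$. So $\#\{x:h^*(x)\le\eps k^d\}\ge k^d$ with probability tending to one, for each $\eps>0$, and case (i) applies.

In case (iii), suppose that $N=2$. Then $f$ changes by at most some constant $b$ along each edge. The set $\{|f|\le b\}$ is finite, and it separates the infinite sets $\{f>b\}$ and $\{f<-b\}$. So $G$ has at least two ends.

On an Eulerian digraph we may take for $m$ the out-degree, so case (iii) settles the case of one end. Suppose that $G\setminus A$ has $k$ infinite components. Letting $z\to\infty$ in each of them in $g_A(\cdot,z)$, we obtain from Lemma \ref{limit} $k$ nonzero functions $h_A$ with disjoint supports. Hence $k\le N\le2$, and $N$ is the number of ends. If $N=2$, then $f$ has bounded increments. So if the mean degree is finite, Theorem \ref{two} (iii) applies to each ergodic component.
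\end{proof}

\begin{proof}[Proof of Theorem \ref{iid}]
The idea is that two paths coming from infinity would split $\ZZ^d$ into two parts, each of which can be resampled without moving the other.

Suppose that the claim is false. By ergodicity $\wh N=2$ a.s. Let $\wh h_\pm$ be the extreme dual potentials, $\wh f=\wh h_+-\wh h_-$, and $Q^\pm$ the laws of the corresponding transforms of the dual chain. Given $\omega$, let $(Y,Y')$ have law $\frac12(Q^+\otimes Q^-+Q^-\otimes Q^+)$. Put $R=\{Y_k:k\ge1\}$ and $R'=\{Y'_k:k\ge1\}$.

\emph{Step 1: the two ranges.} Under $Q^+$, the sequence $(\wh h_-/\wh h_+)(Y_k)$ is a nonnegative supermartingale, and its minimum with $1$ has mean $\eta_k\to0$. So $\wh f(Y_k)>0$ for all large $k$. The opposite inequality holds under $Q^-$. Hence $R\cap R'$ is a.s.\ finite.

By \eqref{hit}, $\phi_\pm(x):=Q^\pm(x\in R)=\wh h_\pm(x)/h^*(x)$. By Lemma \ref{ext} (iii), $(\phi_+\wedge\phi_-)(x)\to0$ as $x\to\infty$. By Lemma \ref{ext} (i) and stationarity, $1-(\phi_+\vee\phi_-)(x)$ has the law of $(\phi_+\wedge\phi_-)(-x)$, so it tends to $0$ in probability.

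Let $\chi_\omega(x,y)=\one\{\wh f(x)\wh f(y)<0\}$, and let $\chi_R(x,y)$ be the indicator that $R$ contains exactly one of $x,y$. Write $\chi\approx\chi'$ if the probability that $\chi(x,y)\ne\chi'(x,y)$ tends to $0$ as $x$ and $y$ both tend to infinity. We have shown that
\begin{equation}\label{approx}
\chi_R\approx\chi_\omega\approx\chi_{R'} .
\end{equation}

\emph{Step 2: unvisited sites are i.i.d.} By Lemma \ref{limit} (ii), the measures $\mu_\pm=m\,(\wh h_\pm)_A$ are the extreme points of the set of measures $\mu$ on $A^c$ with $\mu p=\mu$ on $A^c$ and $\mu p(A)=1$. This set depends only on $\omega|_{A^c}$. For $y_1,\dots,y_k\notin A$,
\[
Q^\pm(Y_1=y_1,\dots,Y_k=y_k,\ R\cap A=\emptyset)=\mu_\pm(y_k)\,p(y_k,y_{k-1})\cdots p(y_1,0).
\]
So the unordered pair of the restrictions of $Q^\pm$ to $\{R\cap A=\emptyset\}$ depends only on $\omega|_{A^c}$. This holds for every $A$. Hence, given $(Y,\omega|_R)$, the environment off $R$ is i.i.d.\ with its original law. The same holds off $R'$ given $(Y',\omega|_{R'})$, and off $R\cup R'$ given $(Y,Y',\omega|_{R\cup R'})$.

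Note also that $(\mu_+-\mu_-)/m-\wh f$ is bounded, while $|\wh f|\to\infty$ by Theorem \ref{two} (i). So $\wh f$ has the sign of $\mu_+-\mu_-$ outside a finite set. Consequently, two typical environments that agree off $A$ have the same $\chi_\omega(x,y)$ for all $x,y$ outside a finite set.

\emph{Step 3: resampling.} Let $\xi$ be an independent copy of $\omega$. Define $\omega^1,\omega^2,\omega^3$ to be equal to $\omega$ on $R'$, on $R'\setminus R$ and on $R\cup R'$ respectively, and to $\xi$ elsewhere. By Step 2, $(\omega^1,Y')$ has the law of $(\omega,Y')$, and $(\omega^3,Y)$ has the law of $(\omega,Y)$.

Now $\omega^2=\omega^3$ off $R$, and $\omega^2=\xi$ on $R$. Given $Y$, these two pieces are independent and each is i.i.d. So $\omega^2$ has law $\bP$ and is independent of $Y$. Finally, $\omega^1$ and $\omega^2$ differ only on the finite set $R\cap R'$. Using \eqref{approx}, we obtain
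\[
\chi_R\approx\chi_{R'}\approx\chi_{\omega^1}\approx\chi_{\omega^2}.
\]
The first and last terms are independent, and both have mean $\vartheta(x,y)+o(1)$, where $\vartheta=\bE\chi_\omega$. Therefore $\vartheta(1-\vartheta)\to0$ as $x,y\to\infty$.

\emph{Step 4: conclusion.} Let $e$ be a unit vector. By stationarity, $|\vartheta(x,y)-\vartheta(x,y+e)|$ is at most the probability that $\wh f(-y)$ lies in the closed interval between $\wh f(0)$ and $\wh f(e)$. This tends to $0$ as $y\to\infty$, since $|\wh f|\to\infty$. Also $\vartheta(x,x)=0$, and the complement of a box is connected because $d\ge2$. Hence $\vartheta(x,y)\to0$ as $x,y\to\infty$.

But $\wh f(0),\wh f(ke),\wh f(2ke)$ are distinct with probability tending to one, and then one of them lies between the other two. By stationarity,
\[
\vartheta(ke,2ke)+\vartheta(-ke,ke)+\vartheta(-2ke,-ke)\to1,
\]
which is a contradiction.
\end{proof}

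\begin{proof}[Proof of Theorem \ref{line}]
\emph{Step 1: elementary bounds.} Put $\alpha_q(x,y)=\EE_x[e^{-qT_y}]=u_q(x,y)/u_q(y,y)$, which tends to $1$ as $q\to0$. By \textbf{H.3}, $1/(qu_q(y,y))=\int\alpha_q(z,y)\,dz$. Hence $qu_q(y,y)\to0$. Since $\alpha_q(z,y)\ge\alpha_q(z,x)\alpha_q(x,y)$, we also get $u_q(x,x)/u_q(y,y)\to1$.

Now $u_q(x,x)(1-\alpha_q(x,y)\alpha_q(y,x))$ increases to $h^*(x,y)$, which is finite because $L^x_{T_y}$ is a finite exponential variable. It follows that $h^*$ is symmetric and that $h_q\le h^*$. From $u_q(x,0)\ge\alpha_q(x,y)u_q(y,0)$ we obtain
\begin{equation}\label{equi}
\limsup_{q\to0}|h_q(x)-h_q(y)|\le h^*(x,y).
\end{equation}
As $y\to x$, the continuity of $u_1$ shows that $T_y\to0$ in $\PP_x$-probability. So the exponential variable $L^x_{T_y}$ tends to $0$, and $h^*(x,y)\to0$.

\emph{Step 2: a discrete chain.} Let $\rho:\Omega\to(0,1]$ be measurable. Let $W'$ be a Poisson process of intensity $\rho(\theta_y\omega)\,dy$, and $W=W'\cup\{0\}$. With $\bP$ biased by $\rho$, this is the Palm version of $W'$. So the successive distinct points of $W$ visited by $X$ form a chain in a stationary environment on $\ZZ$, which satisfies \textbf{H.1} and \textbf{H.2}.

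For $x\in W$, let $\tau$ be the hitting time of $W\setminus\{x\}$ under $\PP_x$, and $\ell_q(x)=\EE_x\int_0^\tau e^{-qt}dL^x_t$. Then $h^*(x,y)$ is $\ell_0(x)$ times the mean number of visits of the chain to $x$ before $y$. By the symmetry in Step 1 and in Lemma \ref{basic}, the chain has the stationary invariant measure $m=1/\ell_0$, and its commute distance is $h^*$.

We claim that $\EE_x\tau<\infty$. Under $\PP_0$, the last point of $W'$ visited before $\eq$ is $x$ with probability $u_q(0,x)\EE_x[1-e^{-q\tau}]/\ell_q(x)$, where $\tau$ and $\ell_q$ now refer to $W'$. These probabilities sum to at most one. The Mecke formula, stationarity and $\int u_q(z,0)\,dz=1/q$ give, averaging also over $W$,
\[
\bE\big[\rho\,\EE_0[(1-e^{-q\tau})/q]/\ell_0(0)\big]\le1 .
\]
Letting $q\to0$ proves the claim. The strong Markov property at $\tau$ gives
\[
\ell_0(x)\,\Delta h_q(x)=\one_0(x)\,\ell_q(0)-\EE_x[(1-e^{-q\tau})u_q(X_\tau,0)],\qquad x\in W.
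\]
The last term lies between $0$ and $qu_q(0,0)\EE_x\tau$, which tends to $0$. By Lemma \ref{limit}, all limit points of $h_q|_W$ are potentials of the chain.

Take $\rho=1$. By Corollary \ref{crit} (i) the potential is unique, so $h_q$ converges on $W$. The set where $h_q$ diverges is thus a.s.\ missed by an independent Poisson process, so it is Lebesgue null. By \eqref{equi}, $h_q$ converges everywhere to a continuous function $h\le h^*$.

\emph{Step 3: invariance.} Each $h_q=u_q(0,0)\PP_\cdot(T_0>\eq)$ is supermedian for the killed process, and $n(h_q(X_t),t<\zeta)\le u_q(0,0)\,n(\zeta>\eq)\le1$. By Fatou's lemma both properties pass to $h$. The last exit decomposition then gives $\int u_1(0,y)h(y)\,dy\le u_1(0,0)$.

Now take $\rho=\lambda(1\wedge u_1(0,0))$ with $0<\lambda\le1$. The identity $\Delta h(0)=1$ from Step 2 reads $n(h(X_\tau),\tau<\zeta)=1$. Split this according to whether $\tau>t$, and average over $W$. We get
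\[
1\le n(h(X_t),t<\zeta)+\lambda e^t\int(1\wedge u_1(y,y))\,h(y)\,n(e^{-T_y},T_y<\zeta)\,dy .
\]
The integrand is at most $h(y)n(T_y<\zeta)=h(y)/h^*(y)\le1$. Moreover, the compensation formula gives
\[
u_1(0,y)=u_1(y,y)\,n(e^{-T_y},T_y<\zeta)\,\EE_0\int_0^{T_y}e^{-s}dL^0_s ,
\]
and the last factor is bounded away from $0$ for $|y|\ge1$. So the integral is finite. Letting $\lambda\to0$ along a sequence gives $n(h(X_t),t<\zeta)=1$ for all $t>0$.

Under $n$, the right-continuous supermartingale $h(X_t)\one_{\{t<\zeta\}}$ has constant mass, so it is a martingale. Each $x\neq0$ is visited with positive $n$-measure, and optional stopping at such a visit gives $\EE_x[h(X_t);t<T_0]=h(x)$. Finally,
\[
\PP_x(\Lambda,t<\eq\mid T_0>\eq)=e^{-qt}\,\EE_x[h_q(X_t);\Lambda,t<T_0]/h_q(x),
\]
and Fatou's lemma applied to $\Lambda$ and to $\Lambda^c$ gives the last assertion.
\end{proof}

\section{Two examples}

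The first example shows that $h_q$ may fail to converge when $N=2$ and $\sigma=\infty$.

\begin{example}
Let $(r_x)_{x\in\ZZ}$ be i.i.d.\ with $\bP(r_0>s)=(2/s)^{1/2}$ for $s\ge2$. Set $p(x,x+1)=p(x+1,x)=1/r_x$, and put the remaining mass on $p(x,x)$. The chain is recurrent and $m=1$. Let
\[
\kappa_+=\PP_1(T_0>\eq)/r_0,\qquad\kappa_-=\PP_{-1}(T_0>\eq)/r_{-1}.
\]
By \eqref{last}, $h_q(1)=(1+o(1))\,r_0\kappa_+/(\kappa_++\kappa_-)$. By the Dirichlet principle,
\[
\kappa_+=\min_{\varphi(0)=1}\Big\{\sum_{x\ge0}\frac{(\varphi(x+1)-\varphi(x))^2}{r_x}+q\sum_{x\ge1}\varphi(x)^2\Big\},
\]
and similarly for $\kappa_-$.

Fix an integer $K$, and let $\Sigma_k=r_{-1}+\dots+r_{-Kk}$. The independent variables $j^{-2}\max_{j\le k\le2j}r_k$ and $j^{-2}\Sigma_{2j}$ converge in law, the first to an unbounded variable. By Kolmogorov's zero-one law, $\limsup r_k/\Sigma_k=\infty$ a.s.

Take $k$ with $r_k\ge K\Sigma_k$, and $q=1/(kr_k)$. The test function $\one_{[0,k]}$ gives $\kappa_+\le2/r_k$. A test function for $\kappa_-$ either stays above $1/2$ on $[-Kk,0]$ or drops by $1/2$ there. In both cases its energy is at least $K/(4r_k)$. As $K$ is arbitrary, $\liminf_{q\to0}h_q(1)=0$ a.s. By symmetry, $\limsup_{q\to0}h_q(1)=r_0$ a.s.
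\end{example}

For reversible networks, the potential is unique if and only if harmonic measure from infinity exists \cite{BvE,NP}. The second example shows that this fails without reversibility, even in a stationary environment.

\begin{example}
Let $\xi$ be a uniform $2$-adic integer, and let $v(x)$ be the $2$-adic valuation of $x+\xi$, for $x\in\ZZ$. With $\eps_k=2^{-(k+1)^2}$, set
\[
p(x,x+2^k)=\eps_k\quad(0\le k<v(x)),\qquad p(x,x-1)=\eps_{v(x)},
\]
and put the remaining mass on $p(x,x)$. Call $[x,x+2^k)$ a block of level $k$ if $v(x)\ge k$. Each block of level $k+1$ consists of two sibling blocks of level $k$, and a.s.\ the blocks containing $0$ exhaust $\ZZ$.

A block of level $k$ can be left only from its left endpoint. With probability at least $\beta_k=\eps_k/\sum_{j\ge k}\eps_j$, the exit is to the nearest endpoint of its sibling. Note that $\beta=\prod_k\beta_k>0$. By induction on $k$, from any point of a block of level $k$ the chain hits any other given point of it, before leaving it, with probability at least $\prod_{j<k}\beta_j$. So $\PP_x(\tau_y<\infty)\ge\beta$ for all $x,y$, and \textbf{H.2} holds.

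Let $h\in\cP$, and take a block containing $0$ with left endpoint $b\ne0$. On this block $h=h(b)\PP_\cdot(\tau_b<\tau_0)$, and $h(b)$ is determined by $\Delta h(0)=1$. Hence $N=1$, and the conditioning converges.

Now let $A$ be the block of level one containing $0$. All jumps to the left have size one, so from the right the chain always enters $A$ at its right endpoint. From the left endpoint of any larger block containing $A$, it enters $A$ at its left endpoint with probability at least $\beta$, by the same induction. So harmonic measure from infinity does not exist, and $\wh N=2$.
\end{example}

\end{document}
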